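\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\sM}{\mathsf M}
\newcommand{\sD}{\mathsf D}
\newcommand{\sN}{\mathsf N}
\newcommand{\sE}{\mathsf E}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

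\title[The matrix dPII hierarchy and singularity confinement]
{Matrix biorthogonal polynomials on the unit circle:\\
the matrix discrete Painlevé II hierarchy and\\
singularity confinement for arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Matrix Szegő polynomials, Pearson equations, Riemann--Hilbert problem,
matrix discrete Painlevé II systems, singularity confinement, block Toeplitz determinants}
\subjclass[2020]{42C05, 39A36, 34M56, 15B05}

\begin{abstract}
Matrix Szegő polynomials are considered for two-sided Pearson equations with
arbitrary rational coefficients and arbitrary monodromy. The Pearson equation is
shown to be equivalent to a system of difference equations for the Verblunsky
matrices, which includes the two matrix discrete Painlevé II systems of
Cassatella-Contra and Mañas. Away from resonances the evolution is a birational
recursion of order one, whose degrees grow at most quadratically. Its
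singularities are analysed for all initial data. Unless the associated linear
system has an invariant subspace of an explicit kind, every singularity is
confined, within a number of steps bounded in terms of the matrix size and the
pole orders. If such a subspace exists, all late iterates are singular. No bound
polynomial in the matrix size is possible. As an application, the hypothesis of
quasi-definiteness is removed: for a non-resonant Pearson weight which is
invertible almost everywhere, the nonzero block Toeplitz determinants occur with
uniformly bounded gaps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to find how far the link between matrix Szegő polynomials and discrete
Painlevé equations extends, and to decide whether the resulting matrix equations
have the discrete Painlevé property. The link turns out to be an equivalence,
valid for every Pearson equation with rational coefficients. Outside resonances,
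we also determine exactly which orbits keep recovering from their singularities.

Let $\T$ be the unit circle and $\vartheta:=z\,\mathrm d/\mathrm dz$. For the
scalar weight $\exp(k(z+z^{-1}))$ on $\T$, the Verblunsky coefficients solve the
discrete Painlevé II equation \cite{PS}. More general weights with rational
logarithmic derivative give higher order equations \cite{AvM,FW}, among them the
hierarchy of Cresswell and Joshi \cite{CJ,CT}. A convenient tool for deriving
them is the Riemann--Hilbert problem for orthogonal polynomials \cite{FIK,BDJ}.

Matrix biorthogonal polynomials on $\T$ were related to the non-Abelian
Ablowitz--Ladik lattice by Cafasso \cite{Caf}. Cassatella-Contra and Mañas
\cite{CM} considered $N\times N$ weights with $w'=Ww$, where
\[
W=W_{-1}z^{-1}+W_0+W_1z\qquad\text{or}\qquad W=W_{-2}z^{-2}+W_{-1}z^{-1}+W_0 .
\]
Assuming trivial monodromy and the nonvanishing of all block Toeplitz
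determinants (quasi-definiteness), they proved that the Verblunsky matrices solve
a matrix discrete Painlevé II system. These systems contain sums over all earlier
sites, which are shown in \cite{CM} to drop out under commutation hypotheses. For
Hankel moment matrices, two-sided Pearson equations and non-Abelian discrete
Painlevé I and IV equations were subsequently studied in \cite{BFM,BFFM,BFFM2}.
Bobrova \cite{Bob} has recently constructed a noncommutative discrete Painlevé I
hierarchy, together with a first example of Painlevé II type.

The usual tests of discrete integrability are singularity confinement \cite{GRP}
and the vanishing of algebraic entropy \cite{BV}. For scalar equations of second
order both are explained by the geometry of rational surfaces \cite{Sak,Tak}.
Confinement for scalar higher order equations of Toeplitz type was studied in
\cite{AvMV}. In the matrix case the closest result is that of Cassatella-Contra,
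Mañas and Tempesta \cite{CMT}. They proved that the singularities of a matrix
discrete Painlevé I equation are confined in four steps, provided that the data
avoid certain algebraic subvarieties. We know of no earlier result which covers
all singularities for arbitrary matrix size.

We consider the equation $\vartheta w=Aw-wB$ for arbitrary rational matrices $A$
and $B$, where $w$ is a formal series of moments. The results are the following.
\begin{enumerate}
\item A quasi-definite $w$ solves this equation \emph{if and only if} its
Verblunsky matrices solve an explicit system of difference equations (Theorem
\ref{thm:converse}). Nothing is assumed about degrees, monodromy or
commutativity. In particular, the systems of \cite{CM} characterize their Pearson
equations (Corollary \ref{cor:three}).
\item Outside resonances, the evolution is a birational recursion of order one.
Its $m$-th iterate has degree $O(m^2)$ and is regular exactly where an explicit
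determinant is nonzero (Theorem \ref{thm:birational}).
\item For \emph{every} initial point of this recursion, one of two things
happens. Either all singularities of the orbit are confined within $L$ steps,
where $L$ depends only on $N$ and the pole orders, or all late iterates are
singular. The second case occurs exactly when the linear system has an invariant
subspace of positive index (Theorem \ref{thm:confinement}; see Corollary
\ref{cor:confinement} for the systems of \cite{CM}). Already for the lowest
degrees, $L\geq\exp((1+o(1))\sqrt{N\log N})$ (Proposition \ref{pro:landau}).
\item For every solution $w$, the indices of the nonzero Toeplitz determinants
form a finite set or have bounded gaps. In the non-resonant case we give an exact
criterion, and the gaps are at most $L$ for every integrable weight which is
invertible almost everywhere (Theorem \ref{thm:toeplitz}).
\end{enumerate}
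The constant $L$ comes from Hilbert's basis theorem, and we do not obtain an
explicit upper bound for it.

Several ingredients are known. The recursion is a Schlesinger transformation in
the sense of Jimbo and Miwa \cite{JM}. Determinant formulas for such
transformations appear in \cite{JM,Ber,IMT}, and tau functions defined through
modifications of vector bundles appear in \cite{AB}. Lemma \ref{lem:gap} is a
version of Bolibruch's bound on splitting types \cite{AnB}. Chain conditions are
a familiar tool for return times in algebraic dynamics; see \cite{BGT}. In scalar
examples it is known that consecutive moment determinants cannot vanish together;
see for instance \cite{CDHI}. The main new step is to read the orbit backwards
from a site where the Riemann--Hilbert problem may have no solution (Lemmas
\ref{lem:back} and \ref{lem:return}).

The paper is arranged as follows. In \S\ref{S:poly} we fix the notation for
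matrix Szegő polynomials, and in \S\ref{S:RH} we set up a formal
Riemann--Hilbert problem. Pearson equations and the converse theorem occupy
\S\ref{S:pearson}. The hierarchy and its singularities are treated in
\S\ref{S:dPII}, and quasi-definiteness is discussed in \S\ref{S:toeplitz}.
Appendix \ref{S:examples} gives weights with long confinement times.

\section{Matrix Szegő biorthogonal polynomials}\label{S:poly}

\subsection{Matrix functionals}
We write $[f]_k$ for the coefficient of $z^k$ in $f$, and $[f]_{\geq0}$ for the
part of $f$ with nonnegative exponents. A scalar stands for that multiple of the
identity matrix $I$.

\begin{definition}
A matrix functional is a formal series $w=\sum_{k\in\Z}\mu_kz^k$ with
$\mu_k\in\C^{N\times N}$. We put
\[
T_n:=(\mu_{i-j})_{0\leq i,j<n},\qquad D_n:=\det T_n,\qquad D_0:=1,
\]
and call $w$ quasi-definite if $D_n\neq0$ for all $n$.
\end{definition}

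Such a series can be multiplied on either side by a Laurent polynomial. A matrix
of measures on $\T$ is identified with its Fourier series.

\subsection{Szegő polynomials and Verblunsky matrices}
If $D_n\neq0$, there are unique matrix polynomials $P_n$, monic of degree $n$, and
$\tilde P_n$, of degree at most $n$ with $\tilde P_n(0)=I$, such that
\begin{equation}\label{eq:orth}
[P_nw]_j=0\quad(0\leq j<n),\qquad [\tilde P_nw]_j=0\quad(1\leq j\leq n).
\end{equation}
Indeed, the matrix of both linear systems is $T_n$ with its block rows and block
columns reversed. The Verblunsky matrices $x_n,y_n$ and the matrices $h_n$ are
\[
x_n:=P_n(0),\qquad y_n:=[\tilde P_n]_n,\qquad h_n:=[\tilde P_nw]_0 .
\]
In \cite{CM} they are denoted by $\alpha^L_{1,n}$, $(\alpha^R_{2,n})^\dagger$ and
$H^R_n$. Note that $x_0=y_0=I$ and $h_0=\mu_0$.

\section{The Riemann--Hilbert problem}\label{S:RH}

\subsection{A formal problem}
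Let $\cO_0:=\C[[z]]$ and $\cO_\infty:=\C[[z^{-1}]]$. When both points are treated
at once we omit the labels $0,\infty$, and we write $t$ for the local parameter
$z$ or $z^{-1}$. Matrices of size $2N$ are split into four $N\times N$ blocks.
The block columns of $I_{2N}$ are $e_1,e_2$, and
\[
e:=e_1e_1^\top,\quad \Gamma_0:=\diag(zI,I),\quad \Gamma_\infty:=\diag(I,zI),\quad
\overline U:=\begin{pmatrix}I&U\\0&I\end{pmatrix},\quad
\underline V:=\begin{pmatrix}I&0\\V&I\end{pmatrix}.
\]
We shall use Jacobi's identity for complementary minors,
\begin{equation}\label{eq:jacobi}
\det (g^{-1})_{12}=\pm\det g_{12}/\det g,\qquad
\det (g^{-1})_{21}=\pm\det g_{21}/\det g .
\end{equation}

\begin{definition}
A pair consists of $G^0\in\GL_{2N}(\cO_0)$ and $G^\infty\in\GL_{2N}(\cO_\infty)$
with $G^\infty(\infty)=I$. Its Riemann--Hilbert problem of order $m$ asks for
$K_m\in\GL_{2N}(\C[z,z^{-1}])$ such that
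\[
Y_m:=K_mG^0\Gamma_0^m\in\GL_{2N}(\cO_0),\qquad
X_m:=K_mG^\infty\Gamma_\infty^m=I+O(z^{-1}).
\]
When $K_m$ exists we put
\[
g_m:=Y_m(0),\quad \xi_m:=g_me_1,\quad \eta_m:=e_1^\top g_m^{-1},\quad
\begin{pmatrix}a_m&b_m\\c_m&*\end{pmatrix}:=[X_m]_{-1}.
\]
\end{definition}

By Liouville's theorem $K_m$ is unique. We have $K_0=I$, $\det K_m=z^{-mN}$ and
$\det g_m=\det g_0$.

Let $E_m$ be the vector bundle on $\mathbb P^1$ whose sections over
$\C\setminus\{0\}$ are $\C[z,z^{-1}]^{2N}$, and whose completed stalks at $0$ and
$\infty$ are the lattices $G\Gamma^m\cO^{2N}$. It has degree zero. By the
Birkhoff--Grothendieck theorem \cite{AnB}, $E_m$ is a sum of line bundles of
degrees $\kappa_1\geq\dots\geq\kappa_{2N}$. This means that, for some
$K\in\GL_{2N}(\C[z,z^{-1}])$ and with $\kappa:=\diag(\kappa_i)$,
\begin{equation}\label{eq:BG}
Y:=KG^0\Gamma_0^m\in\GL_{2N}(\cO_0),\qquad
X:=z^{-\kappa}KG^\infty\Gamma_\infty^m\in\GL_{2N}(\cO_\infty).
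\end{equation}
We call $\kappa$ the type of $E_m$. Thus $K_m$ exists if and only if $E_m$ is
trivial, and this holds if and only if $H^0(E_m(-1))=0$.

There are unique $U^0,U^\infty=O(t)$ such that the second block columns of $G^0$
and $G^\infty$ span the same modules as $g_0\binom{U^0}{I}$ and
$\binom{U^\infty}{I}$. For $v\in\C[z]^N$ put
\[
\cT v:=(-I,\;U^0)\,g_0^{-1}\binom{[U^\infty v]_{\geq0}}{v}\in\cO_0^N .
\]
For $m\geq0$, let $\cT_m$ be the $mN\times mN$ matrix of $v\mapsto\cT v\bmod z^m$
on polynomials of degree less than $m$. Let $\tau_m:=\det\cT_m$, with $\tau_0=1$.

\begin{proposition}\label{pro:RH}
Let $m\geq0$.
\begin{enumerate}
\item $\corank\cT_m=\dim H^0(E_m(-1))$. Hence $K_m$ exists if and only if
$\tau_m\neq0$. In that case $K_m^{-1}$ is a polynomial of degree at most $m$,
found by solving linear systems with matrix $\cT_m$.
\item If $\tau_m\neq0$, then $\tau_{m+1}=\tau_m\det\bigl(-(g_m^{-1})_{12}\bigr)$.
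\item $E_{-1}$ is trivial if and only if $\det(g_0)_{21}\neq0$.
\item If $\tau_m\tau_{m+1}\neq0$, then $R_m:=K_{m+1}K_m^{-1}$ satisfies
\begin{equation}\label{eq:R}
R_m=e+z^{-1}\xi_{m+1}\eta_m,\qquad
\xi_{m+1}\eta_m=\begin{pmatrix}a_{m+1}-a_m&-b_m\\c_{m+1}&I\end{pmatrix}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A section of $E_m$ is a polynomial vector $\binom{v'}{v''}$ such that
\[
\deg v''\leq m,\qquad v'=[U^\infty v'']_{\geq0}+v_0\ \text{ with } v_0\in\C^N,\qquad
(-I,\;U^0)g_0^{-1}\binom{v'}{v''}=O(z^m).
\]
It vanishes at infinity exactly when $v_0=[v'']_m=0$. The columns of $K_m^{-1}$
are the sections for which $(v_0,[v'']_m)$ runs through the standard basis.

(2) The second block column of $K_m^{-1}$ has $v_0=0$, $v''$ monic of degree $m$,
and $\cT v''=O(z^m)$. So $[\cT v'']_m$ is the Schur complement of $\cT_m$ in
$\cT_{m+1}$. On the other hand,
\[
\cT v''=-(I+O(z))\,e_1^\top(G^0)^{-1}K_m^{-1}e_2=-z^m(I+O(z))(Y_m^{-1})_{12}.
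\]

(3) The sections of $E_{-1}(-1)$ are the vectors $z^{-1}g_0e_1v_0$ with
$(g_0)_{21}v_0=0$.

(4) Expand $R_m=Y_{m+1}\Gamma_0^{-1}Y_m^{-1}=X_{m+1}\Gamma_\infty^{-1}X_m^{-1}$ at
$0$ and at $\infty$.
\end{proof}

\subsection{Recursion relations}
The pair of a functional $w$ is $G:=\overline F$, where
\[
F^0:=\sum_{k\geq0}\mu_kz^k,\qquad F^\infty:=-\sum_{k<0}\mu_kz^k,\qquad
w=F^0-F^\infty .
\]
For this pair $\cT v=[wv]_{\geq0}$, so that $\cT_n=T_n$ and $\tau_n=D_n$. The
following formulas are those of \cite{CM}. We include the proof because $w$ is
now formal.

\begin{proposition}\label{pro:szego}
Let $w$ be quasi-definite, and put $h_{-1}^{-1}:=0$. For $n\geq0$,
\begin{gather*}
z^nK_ne_1=\binom{P_n}{-h_{n-1}^{-1}\tilde P_{n-1}},\qquad
\xi_n=\binom{x_n}{-h_{n-1}^{-1}},\qquad \eta_n=(y_n,\,-h_n),\\
h_nh_{n-1}^{-1}=I-y_nx_n,\quad a_{n+1}=a_n+x_{n+1}y_n,\quad
b_n=x_{n+1}h_n,\quad c_n=-h_{n-1}^{-1}y_{n-1}.
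\end{gather*}
\end{proposition}

\begin{proof}
The matrix $z^nK_ne_1=Y_ne_1=z^nX_ne_1$ is a polynomial of degree $n$ with leading
coefficient $e_1$. Call it $\binom{P}{P^\flat}$. Then
\[
\binom{P}{P^\flat}w=z^nY_ne_2-X_ne_2 .
\]
Hence $P=P_n$, and $[P^\flat w]_j=-\delta_{j0}I$ for $0\leq j<n$. For $n\geq1$
this gives $P^\flat=P^\flat(0)\tilde P_{n-1}$ and $P^\flat(0)h_{n-1}=-I$. The
formulas for $\xi_n$ and $c_n$ follow. The second block row of \eqref{eq:R} now
gives $\eta_n$, and the first gives $a_{n+1}-a_n$ and $b_n$. Finally,
$\eta_n\xi_n=I$.
\end{proof}

Thus $K_n=R_{n-1}\cdots R_0$ is a polynomial in the entries of the matrices
$x_j,y_j,h_j^{\pm1}$. By \eqref{eq:orth} so are the moments, and hence so are all
the coefficients of $X_n^{\pm1}$ and $Y_n^{\pm1}$.

\section{Pearson equations and linear differential systems}\label{S:pearson}

Fix a monic polynomial $\phi$ of degree $d$ with $\phi(0)\neq0$, and integers
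$p,q\geq0$ with $p+q+d\geq1$. Put
\[
\cR:=\phi^{-1}\operatorname{span}_\C\{z^{-q},\dots,z^{p+d}\}.
\]
Any two rational matrices $A,B$ belong to $\cR^{N\times N}$ for a suitable choice
of $\phi,p,q$.

\begin{definition}
Let $A,B\in\cR^{N\times N}$. We call $w$ a Pearson functional if
\begin{equation}\label{eq:pearson}
\phi\,\vartheta w=(\phi A)\,w-w\,(\phi B).
\end{equation}
\end{definition}

This is a linear recurrence for the moments, and it makes sense whatever the
monodromy of $A$ and $B$ may be.

\subsection{The difference equations and their converse}
Gauge transformations are written
\[
K[M]:=(\vartheta K)K^{-1}+KMK^{-1},\qquad\text{so that}\quad
(K_1K_2)[M]=K_1[K_2[M]].
\]
For any $w$ with $D_n\neq0$, define the formal series
\[
M_n^0:=Y_n[\diag(A-n,B)],\qquad M_n^\infty:=X_n[\diag(A,B-n)].
\]

\begin{theorem}[Pearson equations as difference equations]\label{thm:converse}
Let $w$ be quasi-definite, let $A,B\in\cR^{N\times N}$, and fix $k\in\Z$. The
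following are equivalent.
\begin{enumerate}
\item $w$ satisfies \eqref{eq:pearson}.
\item For every $n\geq0$, $M_n^0$ and $M_n^\infty$ are the expansions of a single
matrix $M_n\in\cR^{2N\times2N}$.
\item For every $n\geq0$, the following polynomial equations in
$x_j,y_j,h_j^{\pm1}$ hold:
\[
\bigl([\phi M_n^0]_k\bigr)_{12}=\bigl([\phi M_n^\infty]_k\bigr)_{12},\qquad
\bigl([\phi M_n^0]_k\bigr)_{21}=\bigl([\phi M_n^\infty]_k\bigr)_{21}.
\]
\end{enumerate}
Without quasi-definiteness, (1) still implies (2) at each $n$ with $D_n\neq0$, and
$M_n=K_n[M_0]$.
\end{theorem}

\begin{proof}
At both points we have
\begin{equation}\label{eq:M0}
M_n=K_n[M_0],\qquad M_0=\begin{pmatrix}A&\Omega\\0&B\end{pmatrix},\qquad
\Omega:=\vartheta F-AF+FB .
\end{equation}
Let $\varepsilon=\sum\varepsilon_jz^j$ be the difference of the two sides of
\eqref{eq:pearson}. Then $\varepsilon=\phi\Omega^0-\phi\Omega^\infty$, and so
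\[
\phi M_n^0-\phi M_n^\infty=K_ne_1\,\varepsilon\,e_2^\top K_n^{-1}.
\]
If $\varepsilon=0$, the common series $\phi M_n^0=\phi M_n^\infty$ has exponents
between $-q$ and $p+d$. This gives (2), and (2) clearly implies (3).

Assume (3). Write $z^nK_ne_1=\binom{P_n}{P_n^\flat}$ and
\[
e_2^\top K_n^{-1}=e_2^\top Y_n^{-1}=z^ne_2^\top X_n^{-1}=:(Q_n^\flat,Q_n).
\]
The polynomials $P_n,Q_n$ are monic of degree $n$, and $P_n^\flat,Q_n^\flat$ have
degree less than $n$. For $n\geq1$ the matrix $P_n^\flat(0)=(g_n)_{21}=-h_{n-1}^{-1}$
is invertible. By \eqref{eq:jacobi}, so is $Q_n^\flat(0)=(g_n^{-1})_{21}$. The
equations in (3) read
\[
[P_n\varepsilon Q_n]_{n+k}=0,\qquad [P_n^\flat\varepsilon Q_n^\flat]_{n+k}=0 .
\]
For $n=0$ the first gives $\varepsilon_k=0$. Suppose that $n\geq1$ and
$\varepsilon_j=0$ for $|j-k|<n$. The second equation becomes
$P_n^\flat(0)\varepsilon_{k+n}Q_n^\flat(0)=0$, so $\varepsilon_{k+n}=0$. The first
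then becomes $\varepsilon_{k-n}=0$. By induction, $\varepsilon=0$.
\end{proof}

\subsection{The Fuchsian and non-Fuchsian three-term cases}\label{SS:three}
Take
\[
\phi=1,\qquad B=0,\qquad A=z^{-q}(\alpha+\beta z+\gamma z^2),\qquad
q\in\{0,1\},\qquad p=2-q .
\]
These are the two cases of \cite{CM}, with $A=zW$. Put $\alpha_n:=\alpha-(1-q)n$
and consider the system
\begin{align}
(u_n+qn)x_n+\gamma x_{n+1}(I-y_nx_n)-x_{n-1}\alpha_{n-1}-x_ny_{n-1}\gamma x_n&=0,
\label{eq:dP1}\\
y_n(u_n+qn)+(I-y_nx_n)y_{n-1}\gamma-\alpha_{n+1}y_{n+1}-y_n\gamma x_{n+1}y_n&=0,
\label{eq:dP2}\\
u_{n+1}-u_n+[\gamma,x_{n+1}y_n]&=0.\label{eq:dP3}
\end{align}
Substituting $u_n=\beta-[\gamma,\sum_{j=1}^nx_jy_{j-1}]$ gives the systems of
\cite{CM}.

Let $r_n$ and $r_n'$ be the left sides of \eqref{eq:dP1} and \eqref{eq:dP2}. Take
any sequences satisfying \eqref{eq:dP3} and $h_nh_{n-1}^{-1}=I-y_nx_n$. Define
$\xi_n,\eta_n$ as in Proposition \ref{pro:szego}, put
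$R_n:=e+z^{-1}\xi_{n+1}\eta_n$, and let
\begin{equation}\label{eq:Mhat}
\hat M_n:=z^{-q}\bigl(z^2e_1\gamma e_1^\top+zC_n+\xi_n\alpha_n\eta_n\bigr),\qquad
C_n:=\begin{pmatrix}u_n&-\gamma x_{n+1}h_n\\-h_{n-1}^{-1}y_{n-1}\gamma&-qn\end{pmatrix}.
\end{equation}
Then
\begin{equation}\label{eq:curvature}
\hat M_{n+1}R_n-R_n\hat M_n-\vartheta R_n
=z^{-q}\bigl(e_1r_{n+1}\eta_n-\xi_{n+1}r_n'e_1^\top\bigr).
\end{equation}
To check this, note that the coefficients of $z^{2-q}$, $z^{1-q}$ and $z^{-1-q}$
on the left vanish, by \eqref{eq:dP3} and $\eta_n\xi_n=I$. The coefficient of
$z^{-q}$ is
\[
\bigl((C_{n+1}+q)\xi_{n+1}-e\xi_n\alpha_n\bigr)\eta_n
-\xi_{n+1}\bigl(\eta_nC_n-\alpha_{n+1}\eta_{n+1}e\bigr).
\]
With $\lambda:=y_n\gamma x_{n+1}-qn$, the two brackets equal
$\xi_{n+1}\lambda+e_1r_{n+1}$ and $\lambda\eta_n+r_n'e_1^\top$.

\begin{corollary}\label{cor:three}
Let $w$ be quasi-definite, and define $u_n$ by \eqref{eq:dP3} with $u_0=\beta$.
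Then $\vartheta w=Aw$ if and only if \eqref{eq:dP1} holds for $n\geq1$ and
\eqref{eq:dP2} holds for $n\geq0$. At $n=0$ the term containing $y_{-1}$ is absent.
\end{corollary}

\begin{proof}
Let $\delta_n:=[M_n^0-M_n^\infty]_{-q}$. By Proposition \ref{pro:szego},
\[
[M_n^0]_{-q}=\xi_n\alpha_n\eta_n,\qquad
M_n^\infty=\hat M_n-z^{-q}\delta_n+O(z^{-q-1}).
\]
Since $M_{n+1}^\infty=R_n[M_n^\infty]$, the coefficient of $z^{-q}$ in
\eqref{eq:curvature} equals $\delta_{n+1}e-e\delta_n$. Hence
$(\delta_n)_{12}=r_{n+1}h_n$ and $(\delta_{n+1})_{21}=h_n^{-1}r_n'$ for $n\geq0$.
Also $(\delta_0)_{21}=0$. Apply Theorem \ref{thm:converse} with $k=-q$.
\end{proof}

\subsection{Resonances}
Return to general $A,B$. Let $A^0,B^0$ be their coefficients of $z^{-q}$ at $0$,
and $A^\infty,B^\infty$ their coefficients of $z^p$ at $\infty$. Put
\[
\Lambda_n^0:=\diag(A^0-\delta_{q0}n,\;B^0),\qquad
\Lambda_n^\infty:=\diag(A^\infty,\;B^\infty-\delta_{p0}n),
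\]
and denote the diagonal blocks of $\Lambda_n$ by $\Lambda_n',\Lambda_n''$. The
letter $r$ stands for $q$ at $0$ and for $p$ at $\infty$.

\begin{definition}
The integer $n$ is resonant if, at one of the two points, $\Lambda_n'$ and
$\Lambda_n''$ have a common eigenvalue. It is admissible if no integer $\geq n$ is
resonant.
\end{definition}

In \S\ref{SS:three}, $n$ is admissible when $\gamma$ and all $\alpha_k$ with
$k\geq n$ are invertible. This is the natural condition for solving
\eqref{eq:dP1}--\eqref{eq:dP3} as a recursion.

We shall use the standard block reduction of a formal system \cite{Was}. Let
$\sM=t^{-r}(\Lambda_n+\sum_{i\geq1}\sM^{(i)}t^i)$, and let
$U=\sum_{k\geq1}U_kt^k$ and $V=\sum_{k\geq1}V_kt^k$. Then
\begin{align}
\bigl(\overline U^{\,-1}[\sM]\bigr)_{12}
&=\sM_{11}U-U\sM_{22}+\sM_{12}-U\sM_{21}U-\vartheta U,\label{eq:ricU}\\
\bigl(\underline V^{-1}[\sM]\bigr)_{21}
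&=\sM_{22}V-V\sM_{11}+\sM_{21}-V\sM_{12}V-\vartheta V.\label{eq:ricV}
\end{align}
The coefficients of $t^{k-r}$ in these two expressions are
\begin{equation}\label{eq:sylvester}
\Lambda_{n+k}'U_k-U_k\Lambda_{n+k}''+\cdots,\qquad
\Lambda_{n-k}''V_k-V_k\Lambda_{n-k}'+\cdots,
\end{equation}
where the dots are polynomials in the $\sM^{(i)}$ and in earlier coefficients. The
displayed linear operators are invertible when $n+k$, respectively $n-k$, is not
resonant.

\begin{proposition}
If $0$ is admissible, the Pearson functionals form a vector space of dimension
$N^2(p+q+d)$, whatever the monodromy.
\end{proposition}

\begin{proof}
For a Pearson functional, $\Omega$ in \eqref{eq:M0} lies in $\cR^{N\times N}$ and
is $O(z^{p-1})$ at infinity. Such matrices form a space of the stated dimension.
Given one of them, the equation $\vartheta F-AF+FB=\Omega$ has exactly one
solution over $\cO_0$ and exactly one over $z^{-1}\cO_\infty$. Indeed, the
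operators acting on the successive coefficients are those of \eqref{eq:sylvester}
at nonnegative integers.
\end{proof}

\section{The matrix discrete Painlevé II hierarchy}\label{S:dPII}

Throughout this section $n$ is admissible.

\subsection{The recursion}

\begin{definition}
The phase space $\cP_n$ is the set of $s=(M,g)\in\cR^{2N\times2N}\times\GL_{2N}(\C)$
such that
\[
g^{-1}Mg=z^{-q}(\Lambda_n^0+O(z))\ \text{ at }0,\qquad
M=z^p(\Lambda_n^\infty+O(z^{-1}))\ \text{ at }\infty .
\]
\end{definition}

We use as coordinates the entries of $g$ and of $[\phi M]_k$ for $-q<k<p+d$. Thus
$\cP_n\cong\GL_{2N}(\C)\times\C^{4N^2(p+q+d-1)}$.

By \eqref{eq:sylvester} there are unique $U^0,U^\infty=O(t)$ for which
\eqref{eq:ricU} vanishes, with $\sM=g^{-1}Mg$ and $\sM=M$ respectively. The pair of
$s$ is $G^0:=g\overline{U^0}$, $G^\infty:=\overline{U^\infty}$. It defines bundles
$E_m(s)$ and regular functions $\tau_m$ on $\cP_n$. At both points,
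$\sD:=G^{-1}[M]$ is block lower triangular, and for $m\geq0$
\begin{equation}\label{eq:Dm}
\sD^{(m)}:=\Gamma^{-m}[\sD]=t^{-r}(\Lambda_{n+m}+O(t)),\qquad
\sD^{(m)}_{12}=0,\qquad \sD^{(m)}_{21}=O(t^{m+1-r}).
\end{equation}

\begin{definition}
For $\tau_m(s)\neq0$ we put $\Phi_n^m(s):=(K_m[M],\,g_m)$. The matrix discrete
Painlevé II hierarchy is the recursion $s_{n+1}=\Phi^1_n(s_n)$.
\end{definition}

By \eqref{eq:Dm}, $\Phi_n^m(s)\in\cP_{n+m}$. A single step is defined when
$\det g_{12}\neq0$. The matrix $\xi_1\eta_0$ in \eqref{eq:R} has rank $N$ and
annihilates $ge_2$, so
\begin{equation}\label{eq:step}
K_1=e+z^{-1}\binom{-b}{I}(c,\;I),\qquad b=U_1^\infty,\qquad c=-g_{22}g_{12}^{-1}.
\end{equation}
The recursion has order one. It involves no sums over earlier sites, and no
commutation hypothesis has been made.

\begin{lemma}\label{lem:compose}
If $\tau_m(s)\neq0$, then $K_m$ maps $E_{m+j}(s)$ onto $E_j(\Phi_n^m(s))$ for all
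$j\geq-1$. For $j\geq0$ we have $\Phi_{n+m}^j(\Phi_n^m(s))=\Phi_n^{m+j}(s)$ whenever
one side is defined.

If $w$ is a Pearson functional with $D_n\neq0$, then $s_n:=(M_n,g_n)\in\cP_n$ and
$E_j(s_n)\cong E_{n+j}(w)$ for $j\geq0$. Moreover, $s_{n+j}=\Phi_n^j(s_n)$ whenever
$D_{n+j}\neq0$.
\end{lemma}

\begin{proof}
Write $Y_m=g_m\overline U\,\Theta$, with $U=O(t)$ and $\Theta=I+O(t)$ block lower
triangular. The matrix $Y_m^{-1}[K_m[M]]=\sD^{(m)}$ is block lower triangular, so
$U$ annihilates \eqref{eq:ricU} for the new point. Thus $g_m\overline U$ belongs to
the pair of $\Phi_n^m(s)$. The same argument applies to $X_m$. Now
$\Gamma^{-j}\Theta\Gamma^j$ is $I+O(t)$ for $j\geq0$, and lies in $\GL_{2N}(\cO)$
for $j=-1$. This gives the first part. The second is proved in the same way, since
$Y_n^{-1}[M_n]$ and $X_n^{-1}[M_n]$ are block diagonal.
\end{proof}

For quasi-definite $w$, the Verblunsky matrices are read off from this orbit as
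$x_n=(g_n)_{11}$ and $y_n=(g_n^{-1})_{11}$.

The next lemma recovers the past of an orbit, even from a site where $E_m$ is not
trivial. Choose $K,\kappa,Y,X$ for $E_m(s)$ as in \eqref{eq:BG}, and put
$\tilde M:=K[M]$. There are unique factorizations
\begin{equation}\label{eq:V}
Y=Y(0)\,\underline{V^0}\,\Upsilon^0,\qquad
X=X(\infty)\,\underline{V^\infty}\,\Upsilon^\infty,
\end{equation}
with $V=O(t)$ and $\Upsilon=I+O(t)$ block upper triangular.

\begin{lemma}\label{lem:back}
Let $\sM:=Y(0)^{-1}[\tilde M]$ at $0$ and
$\sM:=(X(\infty)^{-1}z^{-\kappa})[\tilde M]$ at $\infty$. Then $V_1,\dots,V_m$ are
obtained recursively by equating to zero the coefficients of
$t^{1-r},\dots,t^{m-r}$ in \eqref{eq:ricV}.
\end{lemma}

\begin{proof}
We have $\underline V^{-1}[\sM]=\Upsilon[\sD^{(m)}]$. By \eqref{eq:Dm}, the $(2,1)$
block of this matrix is $\Upsilon_{22}\sD^{(m)}_{21}\Upsilon_{11}^{-1}=O(t^{m+1-r})$,
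and $\sM=t^{-r}(\Lambda_{n+m}+O(t))$. For $k\leq m$, the operator acting on $V_k$
in \eqref{eq:sylvester} belongs to the integer $n+m-k\geq n$. It is therefore
invertible.
\end{proof}

\subsection{Birationality and growth of degrees}

\begin{theorem}\label{thm:birational}
Let $m\geq1$.
\begin{enumerate}
\item The map $\Phi_n^m\colon\cP_n\dashrightarrow\cP_{n+m}$ is birational, and it
equals $\Phi^1_{n+m-1}\circ\dots\circ\Phi^1_n$.
\item This rational map is regular at $s$ if and only if $\tau_m(s)\neq0$. It is
then biholomorphic near $s$.
\item Its degree is $O(m^2)$. In particular, the algebraic entropy vanishes.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{pro:RH}(1), $\Phi_n^m$ is regular on $\{\tau_m\neq0\}$. We claim
that it is injective there. Let $s,\hat s$ have the same image. By Lemma
\ref{lem:back}, applied with $K=K_m$, we have $V\equiv\hat V\bmod t^{m+1}$ at both
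points. Since $\Gamma^m\Upsilon\Gamma^{-m}=I+O(t)$, it follows from \eqref{eq:V}
that
\[
(\hat K_m\hat G)^{-1}K_mG=I+O(t)\qquad\text{at both points.}
\]
So $\hat K_m^{-1}K_m$ is holomorphic on $\mathbb P^1$. Its value at $\infty$ is $I$
and its value at $0$ is $\hat gg^{-1}$. Hence $\hat K_m=K_m$, $\hat g=g$ and
$\hat M=M$.

An injective morphism between smooth irreducible complex varieties of the same
dimension is birational, and is biholomorphic onto an open set. The set
$\{\tau_1\neq0\}$ is not empty, so each step is birational. Thus $m$ steps can be
performed on a dense open set, and Lemma \ref{lem:compose} gives (1).

For (2), it remains to prove that regularity forces $\tau_m(s)\neq0$. Work on the
dense set where $\tau_1\cdots\tau_m\neq0$. Let $J:=(e_2,e_1)$, and consider the pair
$(JY_mJ,JX_mJ)$. Its problem of order $j\leq m$ is solved by
$z^{-j}JK_{m-j}K_m^{-1}J$, with $Jg_{m-j}J$ in the role of $g_j$. Its series $U$
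are the series $V$ of \eqref{eq:V}. By Lemma \ref{lem:back}, its $m$-th determinant
is therefore $\tau_m^-(\Phi_n^m(s))$, for a regular function $\tau_m^-$ on
$\cP_{n+m}$. Proposition \ref{pro:RH}(2) gives
\[
\tau_m(s)=\pm\prod_{j=0}^{m-1}\det(g_j^{-1})_{12},\qquad
\tau_m^-(\Phi_n^m(s))=\pm\prod_{j=1}^{m}\det(g_j^{-1})_{21}.
\]
The $(2,2)$ block of \eqref{eq:R} says that $(g_{j+1})_{21}(g_j^{-1})_{12}=I$.
Using \eqref{eq:jacobi} we obtain
\[
\tau_m\cdot(\tau_m^-\circ\Phi_n^m)=\pm(\det g)^{-m}.
\]
This identity persists at every point where $\Phi_n^m$ is regular, and (2) follows.

For (3), count degrees in the coordinates and $1/\det g$. The coefficients
$\sM^{(i)}$ have bounded degree. Induction in \eqref{eq:ricU} shows that $U_k$ has
degree $O(k)$. So $\cT_m$ has size $mN$ and entries of degree $O(m)$. By Cramer's
rule, $\tau_m$ and the coefficients of $\tau_mK_m^{-1}$ have degree $O(m^2)$. Since
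$K_m=z^{-mN}\operatorname{adj}(K_m^{-1})$, the coordinates of $K_m[M]$ and $g_m$
have a common denominator and numerators of degree $O(m^2)$.
\end{proof}

\subsection{Invariant subspaces}
A subspace $\cF\subset\C(z)^{2N}$ is invariant if $(\vartheta-M)\cF\subset\cF$. It
defines a subbundle $\cF_m$ of each $E_m$. We write $\cF(0),\cF(\infty)\subset\C^{2N}$
for the fibres of $\cF_0$.

\begin{definition}
The index of an invariant subspace is $\ind\cF:=k_0+k_\infty-\dim\cF$, where
\[
k_0:=\dim\bigl(\cF(0)\cap ge_2\C^N\bigr),\qquad
k_\infty:=\dim\bigl(\cF(\infty)\cap e_2\C^N\bigr).
\]
We call $E_m$ semistable if $\deg\cF_m\leq0$ for every invariant $\cF$.
\end{definition}

The subspaces $0$ and $\C(z)^{2N}$ have index zero. A trivial bundle, such as
$E_0$, is semistable.

\begin{lemma}\label{lem:degree}
For $m\geq0$ we have $\deg\cF_m=\deg\cF_0+m\ind\cF$. Moreover, $\cF\otimes\C((t))$
meets $Ge_2\C((t))^N$ in a subspace of dimension $k_0$ at $0$, and $k_\infty$ at
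$\infty$.
\end{lemma}

\begin{proof}
Work at one of the two points. Let $f:=\dim\cF$, and let $k$ be $k_0$ or
$k_\infty$. Let $C$ be a $2N\times f$ basis matrix of
$G^{-1}(\cF\otimes\C((t)))\cap\cO^{2N}$. It has rank $f$ at $t=0$. Invariance gives
\[
\sD C-\vartheta C=C\sN,\qquad \sN=t^{-r}(\sN^{(0)}+O(t)).
\]
The range of $C|_{t=0}$ is stable under $\Lambda_n$, whose two blocks have disjoint
spectra. We may therefore take $C|_{t=0}$ block diagonal, with $f-k$ columns in the
first block and $k$ in the second. Then $\sN^{(0)}$ is block diagonal, and the
spectra of its blocks lie in those of $\Lambda_n'$ and $\Lambda_n''$. So
\eqref{eq:ricU} can also be solved for $\sN$. After a change of basis congruent to
$I$ modulo $t$, we have $\sN_{12}=0$. Then
\[
\vartheta C_{12}=\sD_{11}C_{12}-C_{12}\sN_{22},\qquad C_{12}=O(t).
\]
The lowest nonzero coefficient of $C_{12}$ would be annihilated by an invertible
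operator as in \eqref{eq:sylvester}. Hence $C_{12}=0$, which proves the second
assertion.

It also follows that $\diag(t^{-m}I,I)\,C\,\diag(t^mI_{f-k},I_k)$ is a power series
of rank $f$ at $t=0$. Thus $C\diag(t^mI_{f-k},I_k)$ is a basis of the intersection
with the lattice $\diag(t^mI,I)\cO^{2N}$. We have $\Gamma_0^m=\diag(t^mI,I)$ and
$\Gamma_\infty^m=t^{-m}\diag(t^mI,I)$. So the degree changes by $-m(f-k_0)$ at $0$,
and by $mk_\infty$ at $\infty$.
\end{proof}

\begin{lemma}\label{lem:gap}
If $m\geq0$ and $E_m$ is semistable, then its type satisfies
$|\kappa_i|\leq\varkappa:=(2N-1)(p+q+d)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Dm}, $\tilde M=O(z^{-q})$ at $0$ and $z^{-\kappa}\tilde Mz^\kappa=O(z^p)$
at $\infty$. So the scalar entry $(a,b)$ of $\phi\tilde M$ is a Laurent polynomial
with exponents in
\begin{equation}\label{eq:range}
[-q,\;p+d+\kappa_a-\kappa_b].
\end{equation}
Suppose that $\kappa_i-\kappa_{i+1}>p+q+d$. Then the entries with $a>i\geq b$
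vanish, and the first $i$ coordinate vectors span an invariant subspace. Its degree
is $\kappa_1+\dots+\kappa_i$, which is positive because $\sum\kappa_j=0$. This
contradicts semistability. So consecutive $\kappa_i$ differ by at most $p+q+d$,
and the bound follows.
\end{proof}

\subsection{Singularity confinement}

\begin{lemma}[Return lemma]\label{lem:return}
For $\ell\in\{0,1\}$ there is an integer $L_\ell=L_\ell(N,p,q,d)$ with the following
property. Let $s\in\cP_n$. Suppose that $E_i(s)$ is trivial for $|i|\leq\ell$, and
that $E_{L_\ell+\ell}(s)$ is semistable. Then there is $m\in\{1,\dots,L_\ell\}$ such
that $E_{m+i}(s)$ is trivial for $|i|\leq\ell$.
\end{lemma}

\begin{proof}
Fix a type $\kappa$ with $|\kappa_i|\leq\varkappa$. Consider any $s$ and $m\geq0$
such that $E_m(s)$ has type $\kappa$. After choosing $K$ in \eqref{eq:BG}, we attach
to them the following data:
\begin{itemize}
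\item the coefficients of $\phi$, and $1/\phi(0)$;
\item the coefficients of $\phi\tilde M$, whose exponents lie in
$[-q,p+d+2\varkappa]$ by \eqref{eq:range};
\item the entries of $Y(0)^{\pm1}$, of $X(\infty)^{\pm1}$, and of the diagonal
blocks of $\Lambda^0_{n+m}$ and $\Lambda^\infty_{n+m}$.
\end{itemize}
The number of data does not depend on $m$. Let $\mathcal Q$ be the polynomial ring
over $\C$ with one indeterminate for each of them.

The coefficients $\sM^{(i)}$ of the matrices in Lemma \ref{lem:back} are values of
fixed elements of $\mathcal Q$. Let $\rho_k\in\mathcal Q$ be the product, over the
two points, of the determinants of the operators acting on $V_k$ in
\eqref{eq:sylvester}. It is a nonzero polynomial. The recursion of Lemma
\ref{lem:back} defines universal matrices over $\mathcal Q[(\rho_1\cdots\rho_k)^{-1}]$.
For $k\leq m$, the value of $\rho_k$ at the data is nonzero, and these matrices
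evaluate to $V_k^0$ and $V_k^\infty$.

Let $j\geq0$. Since $\Gamma^j\Upsilon\Gamma^{-j}\in\GL_{2N}(\cO)$, the matrix $K$
identifies the sections of $E_{m-j}(-1)$ with the Laurent polynomial vectors $v$
such that
\begin{equation}\label{eq:past}
v\in Y(0)\,\underline{V^0}\,\Gamma_0^{-j}\cO_0^{2N},\qquad
v\in z^{-1}z^\kappa X(\infty)\,\underline{V^\infty}\,\Gamma_\infty^{-j}\cO_\infty^{2N}.
\end{equation}
Such a $v$ has exponents in $[-j,\varkappa-1]$, and both lattices depend only on $V$
modulo $t^j$. So \eqref{eq:past} is a finite homogeneous linear system for the
coefficients of $v$. Its entries are polynomials in the data and in
$V_1,\dots,V_{j-1}$. Take its minors of order equal to the number of unknowns, and
clear their denominators by powers of $\rho_1\cdots\rho_{j-1}$. They generate an
ideal $\mathcal I_j\subset\mathcal Q$, which depends on neither $s$ nor $m$. For
$0\leq j\leq m+1$,
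\[
\mathcal I_j\text{ vanishes at the data of }(s,m)\iff E_{m-j}(s)\text{ is not trivial.}
\]

Put $\mathcal J_j:=\mathcal I_j\mathcal I_{j+1}\cdots\mathcal I_{j+2\ell}$. By
Hilbert's basis theorem, for all large $L$,
\begin{equation}\label{eq:chain}
\mathcal J_L\subset\mathcal J_0+\dots+\mathcal J_{L-1}.
\end{equation}
There are finitely many types, so one $L=L_\ell$ serves for all of them.

Now let $s$ be as in the statement. By Lemma \ref{lem:gap}, the type of
$E_{L+\ell}(s)$ is among those considered. Evaluate at the data of $(s,L+\ell)$. For
$0\leq j\leq L$, the ideal $\mathcal J_j$ does not vanish exactly when all the
bundles $E_{L-j+i}(s)$ with $|i|\leq\ell$ are trivial. By hypothesis
$\mathcal J_L$ does not vanish. By \eqref{eq:chain}, neither does some
$\mathcal J_j$ with $j<L$. Take $m=L-j$.
\end{proof}

\begin{theorem}[Singularity confinement for arbitrary initial data]\label{thm:confinement}
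There is an integer $L$, depending only on $N,p,q,d$, such that the following holds
for all $\phi,A,B$, every admissible $n$ and every $s=(M,g)\in\cP_n$.
\begin{enumerate}
\item Suppose that no invariant subspace has positive index, as is the case when
$M$ is irreducible. Then any $L$ consecutive positive integers contain an $m$ such
that $\Phi_n^m$ is biholomorphic near $s$.
\item Suppose that some invariant subspace has positive index. Then
$\corank\cT_m\geq m-O(1)$, and $\Phi_n^m$ is singular at $s$ for all large $m$.
\item In either case, if $\Phi_n^m$ is regular at $s$ for some $m\geq1$, then it is
regular at $s$ for some $m$ with $1\leq m\leq L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $L=L_0$. In case (1), Lemma \ref{lem:degree} shows that every $E_m$ with
$m\geq0$ is semistable. Lemma \ref{lem:return} gives $m\in\{1,\dots,L\}$ with
$\tau_m(s)\neq0$. By Lemma \ref{lem:compose}, all the bundles $E_j$, $j\geq0$, of
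$\Phi_n^m(s)$ are semistable too, so the argument can be repeated indefinitely.
Theorem \ref{thm:birational}(2) completes the proof of (1).

In case (2), Proposition \ref{pro:RH}(1), the Riemann--Roch inequality and Lemma
\ref{lem:degree} give
\[
\corank\cT_m\geq\dim H^0(\cF_m(-1))\geq\deg\cF_m\geq m+\deg\cF_0 .
\]
Now apply Theorem \ref{thm:birational}(2).

For (3), if $E_L$ is semistable we use Lemma \ref{lem:return}. Otherwise some
invariant $\cF$ has $\deg\cF_L>0\geq\deg\cF_0$. Then $\deg\cF_m>0$, and so
$\tau_m(s)=0$, for all $m\geq L$.
\end{proof}

\subsection{Confinement in the three-term cases}
Return to \S\ref{SS:three}, with $\gamma$ and all $\alpha_k$, $k\geq n$, invertible.
Put $\sigma_k:=(x_k,x_{k+1},y_{k-1},y_k,u_k)$. Equations \eqref{eq:dP2} and
\eqref{eq:dP3} at $k$, and \eqref{eq:dP1} at $k+1$, define a birational map
$\sigma_k\mapsto\sigma_{k+1}$ of $\C^{5N^2}$. It is regular wherever
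$I-y_{k+1}x_{k+1}$ is invertible. Call $\sigma_k$ ordinary if $I-y_kx_k$ is
invertible, and put
\[
\iota(\sigma_k):=\left(\hat M_k\big|_{h_{k-1}=I},\;
\begin{pmatrix}x_k&I-x_ky_k\\-I&y_k\end{pmatrix}\right)\in\cP_k .
\]

\begin{corollary}\label{cor:confinement}
The map $\sigma_n\mapsto\sigma_{n+m}$ has degree $O(m^2)$. There is $L'=L'(N)$ with
the following property. Let $\sigma_n$ be ordinary, and suppose that
$\iota(\sigma_n)$ has no invariant subspace of positive index. Then any $L'$
consecutive positive integers contain an $m$ such that this map is biholomorphic
near $\sigma_n$, with ordinary image.
\end{corollary}

\begin{proof}
Let $\cP_k'\subset\cP_k$ be given by $([M]_{1-q})_{22}=-qk$ and
$\det g_{12}\det g_{21}\neq0$. For $(M,g)\in\cP_k'$, the equations $ge_1=\xi_k$,
$e_1^\top g^{-1}=\eta_k$ and $M=\hat M_k$ determine invertible $h_{k-1},h_k$ and an
ordinary point $\sigma_k=:\pi(M,g)$. The map $\pi$ is regular, and $\pi\iota$ is
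the identity on ordinary points. The fibres of $\pi$ are the orbits of the action
\[
(M,g)\mapsto(HMH^{-1},\,HgH'),\qquad H,H'\in\diag(I,\GL_N(\C)).
\]
By uniqueness of $K_m$, this action commutes with $\Phi$.

At a point of $\cP_k'$, formula \eqref{eq:step} has $b=x_{k+1}h_k$ and
$c=-h_k^{-1}y_k$, so $K_1=R_k$. Suppose that $\sigma_{k+1}$ is defined and
ordinary. Then \eqref{eq:curvature} gives $K_1[M]=\hat M_{k+1}$. By \eqref{eq:R},
the new matrix $g'$ has $g'e_1=\xi_{k+1}$. Comparing coefficients of $z^{-q}$ gives
$e_1^\top g'^{-1}=\eta_{k+1}$. Hence the $m$-step map is
$\pi\circ\Phi_n^m\circ\iota$ on a dense open set, and the degree bound follows from
Theorem \ref{thm:birational}.

By Proposition \ref{pro:RH}(2),(3), the condition $\det g_{12}\det g_{21}\neq0$
means that $E_{1}$ and $E_{-1}$ are trivial. It holds at $\iota(\sigma_n)$. Apply
Lemma \ref{lem:return} with $\ell=1$ repeatedly, as in the proof of Theorem
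\ref{thm:confinement}. We obtain values of $m$, with gaps at most $L_1$, for which
$E_{m-1},E_m,E_{m+1}$ are trivial. For these, $\Phi_n^m\circ\iota$ is regular near
$\sigma_n$ and takes values in $\cP'_{n+m}$; the linear condition on $M$ holds by
density. Since $\Phi_n^m$ is injective and equivariant,
$\pi\circ\Phi_n^m\circ\iota$ is injective near $\sigma_n$. It is therefore
biholomorphic there.
\end{proof}

\section{Discussion on quasi-definiteness}\label{S:toeplitz}

We now drop the assumption that $D_n\neq0$ for all $n$. We shall use the following
form of Szegő's theorem, due to Tilli \cite{Til}. If $w\in L^1(\T)^{N\times N}$ and
$\psi\in C_c(\mathbb R)$, then the average of $\psi$ over the singular values of
$T_n$ tends to the mean over $\T$ of its average over the singular values of $w$.
In particular, $\corank T_n=o(n)$ if $\det w\neq0$ almost everywhere.

\begin{theorem}[Nonvanishing of block Toeplitz determinants]\label{thm:toeplitz}
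Let $w$ be a Pearson functional, let $\mathcal N:=\{n\geq0:D_n\neq0\}$, and let $L$
be as in Theorem \ref{thm:confinement}.
\begin{enumerate}
\item Suppose that some $n_0\in\mathcal N$ is admissible. Then exactly one of the
following holds:
\begin{enumerate}
\item any $L$ consecutive integers greater than $n_0$ contain an element of
$\mathcal N$;
\item $\corank T_n\geq n-O(1)$.
\end{enumerate}
If $w\in L^1(\T)^{N\times N}$ and $\det w\neq0$ almost everywhere, then (a) holds.
\item Suppose that no integer is resonant, and take $n_0=0$. Then (b) holds if and
only if there are polynomial matrices $\Pi_1,\Pi_2$ with
\[
\Pi_1w\,\Pi_2=0,\qquad \rank\Pi_1+\rank\Pi_2>N,
\]
where ranks are taken over $\C(z)$.
\item For arbitrary $A,B$, resonant or not, $\mathcal N$ is finite or has bounded
gaps.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Theorem \ref{thm:confinement} to $s_{n_0}$, using Lemma \ref{lem:compose}
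and Proposition \ref{pro:RH}(1). Under the last hypothesis, Tilli's theorem
excludes (b).

\smallskip
(2) The matrix $T_n$ represents the bilinear form $[uwv]_0$, for row vectors $u$
with exponents in $(-n,0]$ and column vectors $v$ with exponents in $[0,n)$.
Suppose that $\Pi_1,\Pi_2$ exist. The Laurent polynomial multiples of $\Pi_1$ and
$\Pi_2$ give mutually orthogonal subspaces of dimensions at least
$n\rank\Pi_i-O(1)$. This implies (b).

Conversely, assume (b). The pair of $s_0$ is the pair of $w$, and by Theorem
\ref{thm:confinement} there is an invariant $\cF$ of positive index. Let
$\mathcal A\subset\C(z)^N$ be its intersection with the first block, and let
$\mathcal B$ be its projection to the second. Here $\sD=\diag(A,B)$ and no integer is
resonant. So the proof of Lemma \ref{lem:degree} also applies with the two blocks
exchanged. It gives $\dim\mathcal A=\dim\cF-k$ at both points. Hence
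\[
k_0=k_\infty=\dim\mathcal B,\qquad \ind\cF=\dim\mathcal B-\dim\mathcal A>0 .
\]
By Lemma \ref{lem:degree}, $\cF\otimes\C((t))$ then contains $\binom{Fv}{v}$ for
every $v\in\mathcal B$. Choose polynomial matrices $\Pi_2,\Pi_3$ such that the
columns of $\Pi_2$ form a basis of $\mathcal B$ and those of $\binom{\Pi_3}{\Pi_2}$
lie in $\cF$. Choose a polynomial matrix $\Pi_1$ with kernel $\mathcal A$. Then
\[
\Pi_1F^0\Pi_2=\Pi_1\Pi_3=\Pi_1F^\infty\Pi_2,
\]
so $\Pi_1w\Pi_2=0$. The two ranks add up to $N+\ind\cF$.

\smallskip
(3) We use the pair of $w$, for which $\sD=G^{-1}[M_0]=\diag(A,B)$ at both points.
The proof of Lemma \ref{lem:gap} uses only the orders of the poles, so it remains
valid. We need substitutes for Lemmas \ref{lem:degree} and \ref{lem:back}.

\emph{Step 1: there is $n_1$ such that $\deg\cF_n$ is an affine function of
$n\geq n_1$, for every invariant $\cF$.} Let $f=\dim\cF$. Let $\omega$ be a Laurent
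polynomial generator of $\bigwedge^f\cF$ with no zeros in $\C\setminus\{0\}$. At each
of the two points write $G^{-1}\omega=\sum_k\omega_k$, where $\omega_k$ has $k$
factors from the second block. Then
\[
\deg\cF_n=-fn+\min_k(\val\omega_k^0+kn)+\min_k(\val\omega_k^\infty+kn),
\]
where $\val$ is the order in $t$. It suffices to bound the differences between the
valuations of the nonzero $\omega_k$.

Let $\sD^{\wedge f}$ be the matrix induced by $\sD$ on the exterior power. By
invariance, all the $\omega_k$ solve
$\vartheta\omega_k=(\sD^{\wedge f}-\lambda)\omega_k$ with the same
$\lambda\in\C((t))$. Multiplication by a scalar series does not affect the
differences of valuations, so only the class of $\lambda$ modulo $\Z+t\cO$ matters.
Nonzero solutions belonging to different classes span non-isomorphic differential
modules of rank one, and so are linearly independent over $\C((t))$. Thus finitely
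many classes occur. For a fixed $\lambda$ the solutions form a finite-dimensional
space over $\C$, so they have finitely many valuations. This proves Step 1.

\emph{Step 2: finitely many data determine the past.} At each point put
$\mathcal DV:=\vartheta V-BV+VA$, and let $V^{(i)}$ be a scalar entry of $V$. Each
$\vartheta^jV^{(i)}$ is a linear form in $V$ plus a differential operator applied to
$\mathcal DV$. Any $N^2+1$ of these linear forms are dependent over $\C((t))$.
After multiplying by a power of $t$, we obtain identities
\begin{equation}\label{eq:indicial}
\bigl(\chi_i(\vartheta)+t\,\mathcal C_i\bigr)V^{(i)}=\mathcal E_i\mathcal DV .
\end{equation}
Here $\chi_i$ is a nonzero polynomial with constant coefficients. The operators
$\mathcal C_i$ and $\mathcal E_i$ are polynomials in $\vartheta$, with coefficients
in $\cO$ and in $t^{-\nu}\cO$ respectively, for some fixed $\nu\geq0$.

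Let $E_n$ have type $\kappa$ with $|\kappa_i|\leq\varkappa$. To the data in the proof
of Lemma \ref{lem:return}, add the number $n$ and the Taylor polynomials
$Y^*,X^*$ of $Y,X$ of degree $\nu+r$ in $t$. In \eqref{eq:V}, \eqref{eq:past} and the
definition of $\sM$, use $Y^*,X^*$ in place of $Y(0),X(\infty)$. Then
\[
\sM=\Gamma^{-n}[\sD]+t^{\nu+1}\sE,
\]
where $\sE$ is a power series whose coefficients are polynomials in the data. Since
$\Gamma^{-n}[\sD]$ is block diagonal, \eqref{eq:ricV} vanishes identically:
\[
(t^n\mathcal Dt^{-n})V=t^{\nu+1}\bigl(\sE_{21}+\sE_{22}V-V\sE_{11}-V\sE_{12}V\bigr).
\]
Conjugate \eqref{eq:indicial} by $t^n$ and compare coefficients of $t^k$. This
expresses $\chi_i(\pm(k-n))V_k^{(i)}$ as a universal polynomial in the data and
$V_1,\dots,V_{k-1}$. After enlarging $n_1$, the factors $\chi_i(\pm(k-n))$ are nonzero
whenever $n-k\geq n_1$.

With their products as the $\rho_k$, the proof of Lemma \ref{lem:return} applies
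with $\ell=0$. It gives $L''$ such that, if $n\in\mathcal N$, $n\geq n_1$ and
$E_{n+L''}$ is semistable, then $\mathcal N$ meets $\{n+1,\dots,n+L''\}$.

Finally, suppose that $\mathcal N$ is infinite, and pick $n_2\in\mathcal N$ with
$n_2\geq n_1$. For each invariant $\cF$, the affine function $\deg\cF_n$ is
nonpositive at $n_2$ and at arbitrarily large $n$. So $E_n$ is semistable for all
$n\geq n_2$. By Step 2, the gaps of $\mathcal N$ beyond $n_2$ are at most $L''$.
\end{proof}

The weights of \cite{CM} are analytic and invertible on $\T$. The integer $0$ is
admissible in the non-Fuchsian case when $W_{-2}$ and $W_0$ are invertible. It is
admissible in the Fuchsian case when $W_1$ is invertible and the integer
eigenvalues of $W_{-1}$ are negative. In these cases the Szegő polynomials exist
along a sequence of degrees with gaps bounded in terms of $N$ alone, and the maps
$\Phi_n^m$ carry the Painlevé evolution across each gap. Some condition is needed:
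the resonant weight $w=z\mathrm e^z$ has $D_n=0$ for all $n\geq1$.

\appendix
\section{Examples of weights with long confinement times}\label{S:examples}

Let $\mathsf g(N)$ be the largest least common multiple of the parts of a partition
of $N$. Landau \cite{Lan} proved that $\log\mathsf g(N)\sim\sqrt{N\log N}$.

\begin{proposition}\label{pro:landau}
For $p=q=1$ and $d=0$, any constant $L$ as in Theorem \ref{thm:confinement} or
Theorem \ref{thm:toeplitz}(1) satisfies $L\geq\mathsf g(N)$.
\end{proposition}

\begin{proof}
Index the standard basis of $\C^m$ by $\Z/m\Z$. Let $S$ be the cyclic shift sending
the $b$-th basis vector to the $(b+1)$-th, and put
\[
w_m(z):=\exp(Sz+S^{-1}z^{-1})\,\diag(z,1,\dots,1).
\]
This weight is invertible on $\T$. It satisfies \eqref{eq:pearson} with $\phi=1$,
\[
A=Sz-S^{-1}z^{-1},\qquad B=-\diag(1,0,\dots,0),
\]
and no integer is resonant.

The entry of $T_n$ in row $(i,a)$ and column $(j,b)$ is $(\mu_{i-j})_{ab}$. It
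vanishes unless
\[
a-i\equiv b-j-\delta_{b0}\pmod m .
\]
There are $n$ rows for which the left side is congruent to zero. There are
$n-\lceil n/m\rceil+\lfloor n/m\rfloor$ columns for which the right side is
congruent to zero. Hence $D_n(w_m)=0$ unless $m$ divides $n$.

Take $w=\bigoplus_iw_{m_i}$, where $\sum m_i=N$ and
$\operatorname{lcm}(m_i)=\mathsf g(N)$. Then $D_n(w)=0$ for $0<n<\mathsf g(N)$. On
the other hand, Theorem \ref{thm:toeplitz}(1) gives $D_n(w)\neq0$ for some $n$ with
$1\leq n\leq L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AvM} M. Adler and P. van Moerbeke, \emph{Recursion relations for unitary
integrals, combinatorics and the Toeplitz lattice}, Communications in Mathematical
Physics \textbf{237} (2003) 397--440.

\bibitem{AvMV} M. Adler, P. van Moerbeke, and P. Vanhaecke, \emph{Singularity
confinement for a class of $m$-th order difference equations of combinatorics},
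Philosophical Transactions of the Royal Society A \textbf{366} (2008) 877--922.

\bibitem{AnB} D. V. Anosov and A. A. Bolibruch, \emph{The Riemann--Hilbert Problem},
Vieweg, 1994.

\bibitem{AB} D. Arinkin and A. Borodin, \emph{Tau-function of discrete isomonodromy
transformations and probability}, arXiv:0706.3073.

\bibitem{BDJ} J. Baik, P. Deift, and K. Johansson, \emph{On the distribution of the
length of the longest increasing subsequence of random permutations}, Journal of
the American Mathematical Society \textbf{12} (1999) 1119--1178.

\bibitem{BGT} J. P. Bell, D. Ghioca, and T. J. Tucker, \emph{The dynamical
Mordell--Lang problem}, arXiv:1401.6659.

\bibitem{BV} M. P. Bellon and C.-M. Viallet, \emph{Algebraic entropy},
Communications in Mathematical Physics \textbf{204} (1999) 425--437.

\bibitem{Ber} M. Bertola, \emph{Moment determinants as isomonodromic tau functions},
arXiv:0805.0446.

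\bibitem{Bob} I. Bobrova, \emph{A non-commutative discrete first Painlevé hierarchy:
the Lax pair approach}, arXiv:2605.29722.

\bibitem{BFFM} A. Branquinho, A. Foulquié-Moreno, A. Fradi, and M. Mañas,
\emph{Matrix Jacobi biorthogonal polynomials via Riemann--Hilbert problem},
arXiv:2209.15372.

\bibitem{BFFM2} A. Branquinho, A. Foulquié-Moreno, A. Fradi, and M. Mañas,
\emph{Matrix Bessel biorthogonal polynomials: a Riemann--Hilbert approach},
arXiv:2502.19326.

\bibitem{BFM} A. Branquinho, A. Foulquié-Moreno, and M. Mañas, \emph{Matrix
biorthogonal polynomials: eigenvalue problems and non-Abelian discrete Painlevé
equations}, arXiv:1807.07119.

\bibitem{Caf} M. Cafasso, \emph{Matrix biorthogonal polynomials on the unit circle
and non-Abelian Ablowitz--Ladik hierarchy}, Journal of Physics A \textbf{42} (2009)
365211.

\bibitem{CM} G. A. Cassatella-Contra and M. Mañas, \emph{Matrix biorthogonal
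polynomials in the unit circle: Riemann--Hilbert problem and matrix discrete
Painlevé II system}, arXiv:1601.07236.

\bibitem{CMT} G. A. Cassatella-Contra, M. Mañas, and P. Tempesta, \emph{Singularity
confinement for matrix discrete Painlevé equations}, Nonlinearity \textbf{27} (2014)
2321--2335.

\bibitem{CDHI} A. F. Celsus, A. Deaño, D. Huybrechs, and A. Iserles, \emph{The
kissing polynomials and their Hankel determinants}, arXiv:1504.07297.

\bibitem{CT} T. Chouteau and S. Tarricone, \emph{Recursion relation for Toeplitz
determinants and the discrete Painlevé II hierarchy}, arXiv:2211.16898.

\bibitem{CJ} C. Cresswell and N. Joshi, \emph{The discrete first, second and
thirty-fourth Painlevé hierarchies}, Journal of Physics A \textbf{32} (1999)
655--669.

\bibitem{FIK} A. S. Fokas, A. R. Its, and A. V. Kitaev, \emph{The isomonodromy
approach to matrix models in 2D quantum gravity}, Communications in Mathematical
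Physics \textbf{147} (1992) 395--430.

\bibitem{FW} P. J. Forrester and N. S. Witte, \emph{Bi-orthogonal polynomials on the
unit circle, regular semi-classical weights and integrable systems}, Constructive
Approximation \textbf{24} (2006) 201--237.

\bibitem{GRP} B. Grammaticos, A. Ramani, and V. Papageorgiou, \emph{Do integrable
mappings have the Painlevé property?}, Physical Review Letters \textbf{67} (1991)
1825--1828.

\bibitem{IMT} M. Ishikawa, T. Mano, and T. Tsuda, \emph{Determinant structure for
tau-function of holonomic deformation of linear differential equations},
arXiv:1706.08373.

\bibitem{JM} M. Jimbo and T. Miwa, \emph{Monodromy preserving deformation of linear
ordinary differential equations with rational coefficients. II}, Physica D
\textbf{2} (1981) 407--448.

\bibitem{Lan} E. Landau, \emph{Über die Maximalordnung der Permutationen gegebenen
Grades}, Archiv der Mathematik und Physik (3) \textbf{5} (1903) 92--103.

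\bibitem{PS} V. Periwal and D. Shevitz, \emph{Unitary-matrix models as exactly
solvable string theories}, Physical Review Letters \textbf{64} (1990) 1326--1329.

\bibitem{Sak} H. Sakai, \emph{Rational surfaces associated with affine root systems
and geometry of the Painlevé equations}, Communications in Mathematical Physics
\textbf{220} (2001) 165--229.

\bibitem{Tak} T. Takenawa, \emph{Algebraic entropy and the space of initial values
for discrete dynamical systems}, Journal of Physics A \textbf{34} (2001)
10533--10545.

\bibitem{Til} P. Tilli, \emph{A note on the spectral distribution of Toeplitz
matrices}, Linear and Multilinear Algebra \textbf{45} (1998) 147--159.

\bibitem{Was} W. Wasow, \emph{Asymptotic Expansions for Ordinary Differential
Equations}, Wiley, New York, 1965.

\end{thebibliography}
\end{document}
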